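\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=0.9in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{\bf\Large Zero Forcing on Kneser Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the zero forcing process on a graph $G$, an active vertex with exactly one inactive neighbor may activate that neighbor. The zero forcing number $Z(G)$ is the smallest size of a set of initially active vertices from which the whole graph can be activated. We prove that the Kneser graph $K(n,k)$ satisfies $Z(K(n,k))=\binom nk-\binom{2k}k$ for all $k\geqslant3$ and $n\geqslant2k+1$. This settles the range, including the odd graphs, that was left open in 2019 by Bre\v{s}ar, Kos, and Torres. It also answers a question of Abiad, Simoens, and Zeijlemaker on generalized Kneser graphs. In addition, we determine the zero forcing number of every bipartite Kneser graph, and we show for $k\geqslant4$ that the maximum nullity of $K(n,k)$ equals its zero forcing number exactly when $k$ is even.
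\end{abstract}

\section{Introduction}

Zero forcing is an activation process on the vertices of a graph. It was introduced in \cite{aim} as a tool for the minimum rank problem, and it arose independently in the control of quantum systems \cite{bg}. It is equivalent to a variant of Grundy domination \cite{grundy}. The monograph \cite{hls} gives a broad account of the subject.

All graphs below are finite and simple. We write $V(G)$ for the vertex set of a graph $G$, and $u\sim v$ when $u$ and $v$ are adjacent. The \textsl{zero forcing process} on $G$ starts from a set of active vertices and repeats the following step: if an active vertex $u$ has exactly one inactive neighbor $v$, then $u$ \textsl{forces} $v$, that is, $v$ becomes active. The initial set is a \textsl{zero forcing set} if every vertex can be activated in this way. The minimum size of such a set is the \textsl{zero forcing number} $Z(G)$.

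The process has a linear-algebraic counterpart. Say that a real matrix $A$, with rows and columns indexed by $V(G)$, \textsl{represents} $G$ if, for distinct vertices $u$ and $v$, we have $A_{u,v}\neq0$ exactly when $u\sim v$. The diagonal is unrestricted. The \textsl{maximum nullity} $M(G)$ is the largest nullity of a symmetric matrix representing $G$. It was shown in \cite{aim} that
\begin{equation}\label{MZ}
M(G)\leqslant Z(G).
\end{equation}
Computing these parameters, and deciding when they agree, are basic problems of the area. Zero forcing numbers are known for hypercubes \cite{aim} and for Johnson and Hamming graphs \cite{asz}, among other families.

Let $k\geqslant1$ and $n\geqslant2k+1$. The vertices of the \textsl{Kneser graph} $K(n,k)$ are the $k$-subsets of an $n$-element ground set, and two of them are adjacent when they are disjoint. The graphs $K(2k+1,k)$ are the \textsl{odd graphs}. The \textsl{bipartite Kneser graph} $H(n,k)$ has vertices $(S,\varepsilon)$, where $S$ is a $k$-subset and $\varepsilon\in\{+,-\}$, and its edges join $(S,+)$ to $(T,-)$ for $S\cap T=\varnothing$. In particular, $H(2k+1,k)$ is the middle levels graph.

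For $k\geqslant2$, Bre\v{s}ar, Kos, and Torres \cite{bkt} proved that $Z(K(n,k))=\binom nk-\binom{2k}k$ when $n\geqslant3k+1$. In the range $2k+1\leqslant n\leqslant3k$ they obtained the bounds
\begin{equation}\label{old}
\binom nk-\binom{2k}k\leqslant Z(K(n,k))\leqslant\binom nk-\binom{2k}k+\binom{4k-1-n}{3k-n}
\end{equation}
and left the exact value open. For odd graphs, the ratio of these bounds tends to $5/4$.

Abiad, Simoens, and Zeijlemaker \cite{asz} studied the \textsl{generalized Kneser graph} $K(n,k,t)$, in which two $k$-subsets are adjacent when they share at most $t$ elements. For $t\leqslant k-3$, they proved that $Z(K(n,k,t))=\binom nk-\binom{2k-2t}{k-t}$ whenever $n\geqslant\max\{3k-2t,\,2k+1\}$. They checked the same formula by computer for $(n,k,t)=(9,4,1)$, $(11,5,1)$, and $(13,6,1)$, and suggested that it might hold for all $n\geqslant2k+1$ and $t\leqslant k-3$.

Our main result closes the gap in \eqref{old} and also covers the bipartite graphs.

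\begin{theorem}\label{main}
Let $n\geqslant2k+1$. Then
\[
Z(H(n,k))=2\binom nk-2\binom{2k}k\ \text{ for }k\geqslant1
\quad\text{and}\quad
Z(K(n,k))=\binom nk-\binom{2k}k\ \text{ for }k\geqslant3.
\]
\end{theorem}

\noindent Thus the odd graph $K(2k+1,k)$ has zero forcing number $\binom{2k}{k-1}$ for every $k\geqslant3$. The formula suggested in \cite{asz} follows from Theorem \ref{main}, in a slightly larger range and together with its analogue for subspaces; see Theorem \ref{general}. The lower bound for $K(n,k)$ is the one in \eqref{old}, so the new ingredient is a construction. The same construction leads to our second result.

\begin{theorem}\label{nullity}
Let $k\geqslant4$ and $n\geqslant2k+1$. Then $M(K(n,k))=Z(K(n,k))$ if and only if $k$ is even.
\end{theorem}

Section \ref{pre} reformulates zero forcing in terms of sequences and sets up a polynomial lower bound. Sections \ref{BK} and \ref{KG} treat bipartite Kneser graphs and Kneser graphs, in this order. Theorem \ref{nullity} is proved in Section \ref{MN}.

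\section{Preliminaries}\label{pre}

It is more convenient to count forces than initially active vertices. The following notion is, up to reversing the order, that of a Z-sequence in \cite{grundy}.

\begin{definition}\label{seq}
A \textsl{forcing sequence} of length $m$ in a graph $G$ is a sequence $(u_1,v_1),\ldots,(u_m,v_m)$ of ordered pairs of vertices such that
\begin{itemize}[noitemsep,topsep=0pt]
\item[(i)] $u_i\sim v_i$ for every $i$;
\item[(ii)] $u_i\neq v_j$ and $u_i\not\sim v_j$ whenever $i<j$.
\end{itemize}
We denote the maximum length of a forcing sequence in $G$ by $\gamma(G)$.
\end{definition}

Note that the vertices $v_i$ are pairwise distinct: for $i<j$, the vertex $u_i$ is adjacent to $v_i$ and not to $v_j$. Likewise, the vertices $u_i$ are pairwise distinct. The next lemma is standard \cite{aim,grundy}. We include the proof because we need it for matrices that are not symmetric.

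\begin{lemma}\label{basic}
The following hold for every graph $G$.
\begin{itemize}[noitemsep,topsep=0pt]
\item[{\rm (i)}] $Z(G)=|V(G)|-\gamma(G)$.
\item[{\rm (ii)}] If $G'$ is an induced subgraph of $G$, then $\gamma(G')\leqslant\gamma(G)$.
\item[{\rm (iii)}] If a matrix $A$ represents $G$, then $\gamma(G)\leqslant\rank A$.
\end{itemize}
\end{lemma}

\begin{proof}
Given a forcing sequence, activate all vertices other than $v_1,\ldots,v_m$. When the inactive vertices are $v_i,\ldots,v_m$, the vertex $u_i$ is active and $v_i$ is its only inactive neighbor. Hence the forces can be performed in order. Conversely, the forces of a process that activates the whole graph, listed chronologically, form a forcing sequence. This proves (i). Part (ii) is immediate from Definition \ref{seq}. For (iii), observe that the matrix $(A_{u_i,v_j})_{1\leqslant i,j\leqslant m}$ is lower triangular with nonzero diagonal entries.
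\end{proof}

We now describe a matrix of small rank that represents $K(n,k)$. Take the ground set to be $\{1,\ldots,n\}$. For $k$-subsets $S$ and $T$, define
\begin{equation}\label{res}
f_T(z)=\prod_{b\in T}(z-b)\qquad\text{and}\qquad R_{S,T}=\prod_{a\in S}f_T(a).
\end{equation}
Thus $R_{S,T}$ is the resultant of $f_S$ and $f_T$. The following lemma is a well-known polynomial route to the skew Bollob\'as inequality of Lov\'asz, Frankl, and Kalai \cite{lovasz,frankl,kalai}; see \cite{bf}.

\begin{lemma}\label{poly}
The entry $R_{S,T}$ is nonzero exactly when $S\cap T=\varnothing$. Moreover,
\[
R_{T,S}=(-1)^kR_{S,T}\qquad\text{and}\qquad\rank R\leqslant\binom{2k}k.
\]
\end{lemma}

\begin{proof}
The first two assertions follow from $R_{S,T}=\prod_{a\in S}\prod_{b\in T}(a-b)$ and $k^2\equiv k\pmod2$. The column of $R$ indexed by $T$ is obtained by evaluating the polynomial $f_T(z_1)\cdots f_T(z_k)$ at the elements of each $k$-subset $S$. This polynomial is symmetric and has degree at most $k$ in each variable. The space of all such polynomials has a basis indexed by the $k$-element multisets of exponents from $\{0,1,\ldots,k\}$. Its dimension is therefore $\binom{2k}k$.
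\end{proof}

\section{Bipartite Kneser graphs}\label{BK}

This section proves the first formula of Theorem \ref{main}. The lower bound comes from Lemma \ref{poly}. The matching construction is a simple model for the one in Section \ref{KG}.

\begin{theorem}\label{bip}
For all $k\geqslant1$ and $n\geqslant2k+1$,
\[
M(H(n,k))=Z(H(n,k))=2\binom nk-2\binom{2k}k.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{poly}, the symmetric matrix
\[
\begin{pmatrix}0&R\\R^{\mathsf T}&0\end{pmatrix}
\]
represents $H(n,k)$ and has rank at most $2\binom{2k}k$. Hence $M(H(n,k))\geqslant2\binom nk-2\binom{2k}k$. In view of \eqref{MZ} and Lemma \ref{basic}, it remains to find a forcing sequence of length $2\binom{2k}k$ in the induced subgraph $H(2k+1,k)$.

Write the ground set as $X\cup\{c_+,c_-\}$ with $|X|=2k-1$. For $\varepsilon\in\{+,-\}$ and $P\subseteq X$, consider the pairs
\begin{align*}
&\Big(\big(P\cup\{c_\varepsilon\},\varepsilon\big),\ \big(X\setminus P,-\varepsilon\big)\Big)&&\text{if }|P|=k-1,\\
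&\Big(\big(P,\varepsilon\big),\ \big((X\setminus P)\cup\{c_\varepsilon\},-\varepsilon\big)\Big)&&\text{if }|P|=k.
\end{align*}
List all pairs of the first kind and then all pairs of the second kind. Each pair consists of adjacent vertices, and the number of pairs is $2\binom{2k-1}{k-1}+2\binom{2k-1}{k}=2\binom{2k}k$.

Suppose that $(u,v)$ precedes $(u',v')$, and let these pairs arise from $(\varepsilon,P)$ and $(\varepsilon',P')$, respectively.

\noindent\textbf{Case 1.} The two pairs are of the same kind.

Exactly one of the sets underlying $u$ and $v'$ is contained in $X$, so $u\neq v'$. If $u\sim v'$, then $\varepsilon=\varepsilon'$ and $P\subseteq P'$. Since $|P|=|P'|$, the two pairs would coincide.

\noindent\textbf{Case 2.} The two pairs are of different kinds.

Here $u=(P\cup\{c_\varepsilon\},\varepsilon)$ and $v'=((X\setminus P')\cup\{c_{\varepsilon'}\},-\varepsilon')$. If $\varepsilon=\varepsilon'$, then $u$ and $v'$ have opposite signs and intersecting underlying sets. If $\varepsilon\neq\varepsilon'$, then they have the same sign and different underlying sets. Either way, they are distinct and nonadjacent.

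So the list is a forcing sequence.
\end{proof}

\section{Kneser graphs}\label{KG}

We turn to the second formula of Theorem \ref{main}. Lemmas \ref{basic} and \ref{poly} give
\begin{equation}\label{upper}
\gamma(K(n,k))\leqslant\binom{2k}k,
\end{equation}
which is the lower bound in \eqref{old}. We shall attain \eqref{upper} already in the odd graph. The constructions in \cite{bkt,asz} divide the forces into two blocks, according to which vertex of a pair contains one fixed element. We divide them according to all but six elements of the ground set. The following lemma handles the remaining six.

\begin{lemma}\label{six}
Let $W$ be a set of size $6$. There are lists $\mathcal L_0,\ldots,\mathcal L_5$, where $\mathcal L_a$ consists of $\binom5a$ ordered pairs $(A,B)$ of disjoint subsets of $W$ with $|A|=a$ and $|B|=5-a$, such that the following hold.
\begin{itemize}[noitemsep,topsep=0pt]
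\item[{\rm (i)}] If $(A,B)$ precedes $(A',B')$ in the same list, then $A\cap B'\neq\varnothing$.
\item[{\rm (ii)}] If $a\in\{3,4,5\}$, $(A,B)\in\mathcal L_a$, and $(A',B')\in\mathcal L_{5-a}$, then $A\neq B'$.
\item[{\rm (iii)}] If $(A,B)\in\mathcal L_3$ and $(A',B')\in\mathcal L_2$, then $A\cap B'\neq\varnothing$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W=\mathbb Z_5\cup\{\infty\}$. Take $(W\setminus\{\infty\},\varnothing)$ as the only member of $\mathcal L_5$, and $(\varnothing,W\setminus\{0\})$ as the only member of $\mathcal L_0$. Then (ii) holds for $a=5$, and (i) is vacuous for these two lists.

Next, consider the two Hamilton paths
\begin{equation}\label{paths}
(p_1,\ldots,p_6)=(\infty,0,1,2,3,4)\quad\text{and}\quad(q_1,\ldots,q_6)=(0,2,4,1,3,\infty)
\end{equation}
of the complete graph on $W$. For $i=1,\ldots,5$, let the $i$th members of $\mathcal L_4$ and $\mathcal L_1$ be
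\[
\big(W\setminus\{p_i,p_{i+1}\},\ \{p_{i+1}\}\big)\quad\text{and}\quad\big(\{q_i\},\ W\setminus\{q_i,q_{i+1}\}\big),
\]
respectively. If $i<j$, then $p_{j+1}\notin\{p_i,p_{i+1}\}$ and $q_i\notin\{q_j,q_{j+1}\}$. This gives (i) for both lists. The two paths have no common edge, which gives (ii) for $a=4$.

Finally, for $i\in\mathbb Z_5$, call $\{i,i+1\}$ a \textsl{side} and $\{i,i+2\}$ a \textsl{diagonal}. Each of the lists $\mathcal L_3$ and $\mathcal L_2$ consists of five early pairs followed by five late pairs, as in the following table, where $i$ runs over $\mathbb Z_5$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
&\text{early pairs}&\text{late pairs}\\\hline
\mathcal L_3&\big(\{i+2,i+3,i+4\},\{i,i+1\}\big)&\big(\{\infty,i+3,i+4\},\{i,i+2\}\big)\\
\mathcal L_2&\big(\{i,i+1\},\{\infty,i+2,i+4\}\big)&\big(\{i,i+2\},\{i+1,i+3,i+4\}\big)
\end{array}
\]

Let $(A,B)\in\mathcal L_3$. If this pair is early, then $W\setminus A=\{\infty,i,i+1\}$ contains no side or diagonal other than $B$. If it is late, then $W\setminus A=\{i,i+1,i+2\}$ contains no diagonal other than $B$, and the second entries of all subsequent pairs are diagonals. So (i) holds for $\mathcal L_3$.

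Let $(A',B')\in\mathcal L_2$. If this pair is late, then $W\setminus B'=\{\infty,i,i+2\}$ contains no side or diagonal other than $A'$. If it is early, then $W\setminus B'=\{i,i+1,i+3\}$ contains no side other than $A'$, and the first entries of all preceding pairs are sides. So (i) holds for $\mathcal L_2$.

The first entries in $\mathcal L_3$ form the family
\[
\mathcal F=\big\{e\cup\{\infty\},\ \mathbb Z_5\setminus e\ \big|\ e\text{ is a side}\big\}.
\]
The second entries in $\mathcal L_2$ are the sets $e\cup\{\infty\}$ and $\mathbb Z_5\setminus e$ in which $e$ is a diagonal. None of these lies in $\mathcal F$, which proves (ii) for $a=3$. Two disjoint $3$-subsets of $W$ are complementary, and $\mathcal F$ is closed under taking complements in $W$. This proves (iii).
\end{proof}

We can now complete the proof of Theorem \ref{main}.

\begin{theorem}\label{kneser}
For all $k\geqslant3$ and $n\geqslant2k+1$,
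\[
\gamma(K(n,k))=\binom{2k}k\qquad\text{and}\qquad Z(K(n,k))=\binom nk-\binom{2k}k.
\]
\end{theorem}

\begin{proof}
By \eqref{upper} and Lemma \ref{basic}, it is enough to construct a forcing sequence of length $\binom{2k}k$ in $K(2k+1,k)$. Partition the ground set into a set $W$ of size $6$ and a set $X$ of size $2k-5$, and fix lists on $W$ as in Lemma \ref{six}.

For every $a\in\{0,\ldots,5\}$, every $P\subseteq X$ with $|P|=k-a$, and every $(A,B)\in\mathcal L_a$, form the pair
\begin{equation}\label{pair}
\big(P\cup A,\ (X\setminus P)\cup B\big).
\end{equation}
We call $a$ the \textsl{level} of this pair. Some levels are empty when $k\leqslant4$. The two entries of \eqref{pair} are disjoint, and both have size $k$, since $|X\setminus P|=k-5+a$. By Vandermonde's identity, the number of pairs is
\[
\sum_{a=0}^5\binom{2k-5}{k-a}\binom5a=\binom{2k}k.
\]
Arrange the levels in the order
\begin{equation}\label{order}
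3,\ 4,\ 5,\ 0,\ 1,\ 2.
\end{equation}
Within level $a$, go through the sets $P$ in any order, and for each $P$ follow the order of $\mathcal L_a$.

Suppose that $(u,v)$ precedes $(u',v')$, and let these pairs arise from $(a,P,A,B)$ and $(a',P',A',B')$, respectively. Thus
\[
u=P\cup A\qquad\text{and}\qquad v'=(X\setminus P')\cup B'.
\]

Assume first that $u=v'$. Then $A=B'$, and so $a'=5-a\neq a$. Since level $a$ comes before level $5-a$ in \eqref{order}, we have $a\in\{3,4,5\}$. This contradicts Lemma \ref{six}(ii).

Assume next that $u\sim v'$. Then $P\subseteq P'$ and $A\cap B'=\varnothing$. The first relation gives $a'\leqslant a$. The second gives $a+(5-a')\leqslant6$. Hence $a'\in\{a,a-1\}$. If $a'=a$, then $P=P'$, so $(A,B)$ precedes $(A',B')$ in $\mathcal L_a$, contrary to Lemma \ref{six}(i). If $a'=a-1$, then level $a$ comes before level $a-1$. In \eqref{order} this happens only for $a=3$, and we contradict Lemma \ref{six}(iii).

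Therefore the pairs \eqref{pair} form a forcing sequence.
\end{proof}

The hypothesis $k\geqslant3$ cannot be removed. The graph $K(n,1)$ is complete, so $Z(K(n,1))=n-1$. For $k=2$, the formula holds when $n\geqslant7$ by \cite{bkt}. It fails for the two remaining graphs, whose values we verify for completeness.\footnote{In the arXiv version of \cite{asz}, the boundary case $n=3k-2t$ is stated for all $t\leqslant k-2$. The graph $K(6,2)$ shows that $t=k-2$ has to be excluded there.}

\begin{proposition}\label{small}
We have $Z(K(5,2))=5$ and $Z(K(6,2))=10$.
\end{proposition}

\begin{proof}
In the Petersen graph $K(5,2)$, the outer cycle forces the inner cycle along the spokes. Thus $5\leqslant\gamma(K(5,2))\leqslant\gamma(K(6,2))$, and it suffices to exclude a forcing sequence of length $6$ in $K(6,2)$. In such a sequence, $u_i$ and $v_j$ share exactly one element whenever $i<j$. Label the ground set by $a,b,c,d,e,f$, and write $xy$ for $\{x,y\}$.

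Suppose that $u_1=ab$ and $u_2=cd$. Then $\{v_3,v_4,v_5,v_6\}=\{ac,ad,bc,bd\}$, say with $v_3=ac$. The set $u_3$ avoids $ac$ and meets $ad$ and $bc$. So $u_3=bd\in\{v_4,v_5,v_6\}$, a contradiction.

Otherwise, we may assume that $u_1=ab$ and $u_2=ac$. Then $\{v_3,v_4,v_5,v_6\}=\{bc,ad,ae,af\}$. If $v_3=bc$, then $u_3$ avoids $bc$ and meets $ad$, $ae$, and $af$, so it equals one of these three sets, a contradiction. If, say, $v_3=ad$, then $u_3$ must contain $e$, $f$, and one of $b$ and $c$, which is impossible.
\end{proof}

We close the section with generalized Kneser graphs. For a prime power $q$, let $K_q(n,k,t)$ be the graph on the $k$-dimensional subspaces of $\mathbb F_q^n$ in which two subspaces are adjacent when their intersection has dimension at most $t$. Its number of vertices is the Gaussian coefficient $\genfrac{[}{]}{0pt}{}{n}{k}_q$. As in \cite[Section 4]{asz}, the lower bound comes from a theorem of F\"uredi.

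\begin{lemma}[F\"uredi \cite{furedi}]\label{fur}
Let $0\leqslant t<k$, and let $U_1,\ldots,U_m,V_1,\ldots,V_m$ be $k$-dimensional subspaces of a vector space over a field. If $\dim(U_i\cap V_i)\leqslant t$ for all $i$ and $\dim(U_i\cap V_j)>t$ for all $i<j$, then $m\leqslant\binom{2k-2t}{k-t}$.
\end{lemma}

\begin{theorem}\label{general}
Let $0\leqslant t\leqslant k-3$ and $n\geqslant2k-t+1$, and let $q$ be a prime power. Then
\[
Z(K(n,k,t))=\binom nk-\binom{2k-2t}{k-t}\quad\text{and}\quad Z(K_q(n,k,t))=\genfrac{[}{]}{0pt}{}{n}{k}_q-\binom{2k-2t}{k-t}.
\]
\end{theorem}

\begin{proof}
The $k$-subsets containing a fixed $t$-subset induce a copy of $K(n-t,k-t)$ in $K(n,k,t)$. The coordinate subspaces induce a copy of $K(n,k,t)$ in $K_q(n,k,t)$. Since $k-t\geqslant3$ and $n-t\geqslant2(k-t)+1$, Theorem \ref{kneser} and Lemmas \ref{basic} and \ref{fur} give
\[
\binom{2k-2t}{k-t}=\gamma(K(n-t,k-t))\leqslant\gamma(K(n,k,t))\leqslant\gamma(K_q(n,k,t))\leqslant\binom{2k-2t}{k-t}.
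\]
The result follows from Lemma \ref{basic}(i).
\end{proof}

The paper \cite{asz} also considers the total and connected variants of zero forcing. Theorem \ref{general} makes no claim about these.

\section{Maximum nullity}\label{MN}

In this section we prove Theorem \ref{nullity}. For even $k$, the matrix $R$ of \eqref{res} is symmetric and gives the result at once. For odd $k$ it is skew-symmetric. We show that a matrix of the same rank representing the odd graph must be obtained from $R$ by scaling rows and columns, and that no such scaling is symmetric. The first step uses the construction of Section \ref{KG}.

\begin{lemma}\label{diag}
Let $k\geqslant4$. If a matrix $A$ of rank at most $\binom{2k}k$ represents $K(2k+1,k)$, then its diagonal is zero.
\end{lemma}

\begin{proof}
Fix a vertex $w$. Since $k\geqslant4$, we may choose and label the set $W=\mathbb Z_5\cup\{\infty\}$ so that $w\cap W=W\setminus\{\infty,1\}$. Take the forcing sequence from the proof of Theorem \ref{kneser}, with the lists constructed in Lemma \ref{six}, and insert the pair $(w,w)$ between level $5$ and level $0$.

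Let $x$ be the first entry of a pair preceding $(w,w)$, or the second entry of a pair following it. Then $|x\cap W|\geqslant3$. As $|w\cap W|=4$, the sets $x$ and $w$ intersect. If $|x\cap W|=4$, then $W\setminus x$ is an edge of one of the paths \eqref{paths}. Since $\{\infty,1\}$ lies on neither path, we have $x\neq w$. Thus $A_{x,w}=A_{w,x}=0$.

The extended sequence therefore determines a triangular matrix of order $\binom{2k}k+1$, as in the proof of Lemma \ref{basic}(iii). All of its diagonal entries other than $A_{w,w}$ are nonzero. The bound on the rank now forces $A_{w,w}=0$.
\end{proof}

\begin{lemma}\label{hex}
Let $k\geqslant4$, and let a matrix $A$ of rank at most $\binom{2k}k$ represent $K(2k+1,k)$. Partition the ground set as $P_0\cup Q_0\cup\{a,b,c\}$ with $|P_0|=|Q_0|=k-1$. For $x,y\in\{a,b,c\}$, let $\alpha_{xy}$ be the entry of $A$ in row $P_0\cup\{x\}$ and column $Q_0\cup\{y\}$. Then
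\[
\alpha_{ac}\,\alpha_{cb}\,\alpha_{ba}=-\,\alpha_{ab}\,\alpha_{bc}\,\alpha_{ca}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{diag}, we have $A_{S,T}=0$ whenever $S\cap T\neq\varnothing$. Put $X=P_0\cup Q_0$. For $P\subseteq X$ with $k-2\leqslant|P|\leqslant k$, let $A_P$ be the submatrix formed by the rows $S$ with $S\cap X=P$ and the columns $T$ with $T\cap X=X\setminus P$.

Order the sets $P$ by nonincreasing size. If $P$ precedes $P'$, then $P$ meets $X\setminus P'$. So $A$ vanishes on the rows of $A_P$ and the columns of $A_{P'}$. Hence $A$ is block triangular, and $\rank A\geqslant\sum_P\rank A_P$.

If $|P|\in\{k-2,k\}$, then $A_P$ is nonzero. If $|P|=k-1$, then $A_P$ is a $3\times3$ matrix whose zero entries are exactly its diagonal entries, so its rank is at least $2$. Since
\[
\binom{2k-2}{k-2}+2\binom{2k-2}{k-1}+\binom{2k-2}{k}=\binom{2k}k,
\]
the block $A_{P_0}=(\alpha_{xy})$ must be singular. Its determinant is $\alpha_{ab}\alpha_{bc}\alpha_{ca}+\alpha_{ac}\alpha_{cb}\alpha_{ba}$.
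\end{proof}

Call two $k$-sets \textsl{close} if they share exactly $k-1$ elements. The next lemma expresses the known fact that the cycles of a Johnson graph are generated by triangles; compare \cite{maurer}.

\begin{lemma}\label{cocycle}
Suppose that a nonzero real number $g(S,S')$ is given for every ordered pair of close $k$-subsets of $\{1,\ldots,n\}$. Assume that $g(S,S')g(S',S)=1$ for all such pairs, and that $g(S,S')g(S',S'')g(S'',S)=1$ whenever $S,S',S''$ are pairwise close. Then there is a nowhere-zero function $h$ with $g(S,S')=h(S)/h(S')$ for all close $S$ and $S'$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=k$ being trivial. Let $n>k$, and let $h$ be defined on the sets avoiding $n$. For a set $S$ containing $n$, the sets that avoid $n$ and are close to $S$ form a nonempty family of pairwise close sets. By the hypothesis on triples, the value $h(S):=g(S,S')h(S')$ is the same for every member $S'$ of this family.

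It remains to consider close sets $S_1$ and $S_2$ that both contain $n$. The set $S'=(S_1\cup S_2)\setminus\{n\}$ is close to both of them. Hence $g(S_1,S_2)=g(S_1,S')g(S',S_2)=h(S_1)/h(S_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nullity}]
We distinguish two cases.

\noindent\textbf{Case 1.} $k$ is even.

By Lemma \ref{poly}, the matrix $R$ is symmetric and represents $K(n,k)$, so $M(K(n,k))\geqslant\binom nk-\binom{2k}k$. The assertion follows from \eqref{MZ} and Theorem \ref{kneser}.

\noindent\textbf{Case 2.} $k$ is odd.

Suppose that $M(K(n,k))=Z(K(n,k))$. By Theorem \ref{kneser}, some symmetric matrix $A$ of rank at most $\binom{2k}k$ represents $K(n,k)$. Passing to a principal submatrix, we may assume that $n=2k+1$. For disjoint $k$-sets $S$ and $T$, put $\rho(S,T)=A_{S,T}/R_{S,T}$. Since $R$ is skew-symmetric,
\begin{equation}\label{anti}
\rho(T,S)=-\rho(S,T).
\end{equation}
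Two close sets $S$ and $S'$ have a unique common neighbor $T$ in $K(2k+1,k)$, namely the complement of $S\cup S'$. Define $g(S,S')=\rho(S,T)/\rho(S',T)$. Clearly $g(S,S')g(S',S)=1$.

Let $S,S',S''$ be pairwise close. Then they either lie in a common $(k+1)$-set or contain a common $(k-1)$-set. In the first situation the three common neighbors coincide, so $g(S,S')g(S',S'')g(S'',S)=1$. In the second, write the three sets as $P_0\cup\{a\}$, $P_0\cup\{b\}$, and $P_0\cup\{c\}$, and let $Q_0$ be the complement of their union. With $\rho_{xy}=\rho(P_0\cup\{x\},Q_0\cup\{y\})$, we have
\[
g(S,S')\,g(S',S'')\,g(S'',S)=\frac{\rho_{ac}}{\rho_{bc}}\cdot\frac{\rho_{ba}}{\rho_{ca}}\cdot\frac{\rho_{cb}}{\rho_{ab}}.
\]
This equals $1$, by Lemma \ref{hex} applied to both $A$ and $R$.

Let $h$ be the function provided by Lemma \ref{cocycle}. Any two neighbors of a vertex $T$ are close, so $\rho(S,T)/h(S)$ depends only on $T$. Thus $\rho(S,T)=h(S)h'(T)$ for some nowhere-zero function $h'$. Now \eqref{anti} gives
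\[
\frac{h(S)}{h'(S)}=-\frac{h(T)}{h'(T)}\qquad\text{whenever }S\sim T.
\]
So the sign of $h/h'$ is a proper $2$-coloring of $K(2k+1,k)$. However, the sets $\{ik+1,\ldots,ik+k\}$, for $i=0,1,\ldots,2k$ and with elements taken modulo $2k+1$, form a closed walk of odd length in this graph. This contradiction completes the proof.
\end{proof}

The exact value of $M(K(n,k))$ for odd $k\geqslant3$ is not determined here.

\begin{thebibliography}{99}

\bibitem{asz} A. Abiad, R. Simoens, and S. Zeijlemaker, On the diameter and zero forcing number of some graph classes in the Johnson, Grassmann and Hamming association scheme, \emph{Discrete Appl. Math.} 348 (2024); arXiv:2302.07757.

\bibitem{aim} AIM Minimum Rank--Special Graphs Work Group, Zero forcing sets and the minimum rank of graphs, \emph{Linear Algebra Appl.} 428 (2008), 1628--1648.

\bibitem{bf} L. Babai and P. Frankl, \emph{Linear Algebra Methods in Combinatorics}, lecture notes, University of Chicago, 1992.

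\bibitem{grundy} B. Bre\v{s}ar, Cs. Bujt\'as, T. Gologranc, S. Klav\v{z}ar, G. Ko\v{s}mrlj, B. Patk\'os, Zs. Tuza, and M. Vizer, Grundy dominating sequences and zero forcing sets, \emph{Discrete Optim.} 26 (2017), 66--77.

\bibitem{bkt} B. Bre\v{s}ar, T. Kos, and P. D. Torres, Grundy domination and zero forcing in Kneser graphs, \emph{Ars Math. Contemp.} 17 (2019), 419--430.

\bibitem{bg} D. Burgarth and V. Giovannetti, Full control by locally induced relaxation, \emph{Phys. Rev. Lett.} 99 (2007), 100501.

\bibitem{frankl} P. Frankl, An extremal problem for two families of sets, \emph{European J. Combin.} 3 (1982), 125--127.

\bibitem{furedi} Z. F\"uredi, Geometrical solution of an intersection problem for two hypergraphs, \emph{European J. Combin.} 5 (1984), 133--136.

\bibitem{hls} L. Hogben, J. C.-H. Lin, and B. L. Shader, \emph{Inverse Problems and Zero Forcing for Graphs}, American Mathematical Society, Providence, 2022.

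\bibitem{kalai} G. Kalai, Intersection patterns of convex sets, \emph{Israel J. Math.} 48 (1984), 161--174.

\bibitem{lovasz} L. Lov\'asz, Flats in matroids and geometric graphs, in: \emph{Combinatorial Surveys}, Academic Press, London, 1977, 45--86.

\bibitem{maurer} S. B. Maurer, Matroid basis graphs I, \emph{J. Combin. Theory Ser. B} 14 (1973), 216--240.

\end{thebibliography}

\end{document}
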